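# A necessary and sufficient condition for stability of the essential spectrum of indefinite Sturm–Liouville operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrndt, Schmitz, Teschl and Trunk proved that two singular indefinite Sturm–Liouville operators with asymptotically equal coefficients have nonempty resolvent sets and the same essential spectrum, provided that $q_0/r_0$ is bounded near the endpoints. We show that the resolvent set is nonempty without any condition on the potential. For the invariance of the essential spectrum we replace the boundedness of $q_0/r_0$ by an elliptic estimate, and we prove that this estimate is also necessary unless the essential spectrum is already all of $\mathbb R$. The invariance theorem further allows coefficients that converge only in the sense of local averages, and weights with arbitrary sign changes.

## 1. Introduction

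### 1.1. Setting

A *triple* $\mathbf c=(p,q,r)$ on $(a,b)$, $-\infty\le a<b\le\infty$, consists of real functions with $1/p,q,r\in L^1_{\rm loc}(a,b)$ and $p>0$, $r\ne0$ a.e. Put
$$w=|r|,\qquad J=\operatorname{sgn}r,\qquad \tau f=\frac{-(pf')'+qf}{w},\qquad \ell=J\tau .$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2((a,b);w)$.

A *realization* of $\mathbf c$ is an operator $K=JL$, where $L$ is a self-adjoint realization of $\tau$ with separated boundary conditions (none at a limit point endpoint). Thus $K^*=JKJ$, that is, $K$ is self-adjoint in the Krein space $L^2((a,b);r)$. Standard facts about $\tau$ can be found in [13].

As in [1], $\sigma_{\rm ess}(K)$ is the spectrum without the isolated eigenvalues whose Riesz projection has finite rank. We write $\sigma_F(K)$ for the set of $\lambda$ such that $K-\lambda$ is not Fredholm. We shall use the condition

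**(S)** $r$ has constant sign near $a$ and constant sign near $b$.

### 1.2. Previous results

**Theorem** (Behrndt, Schmitz, Teschl, Trunk [1, Theorem 2.5]). *Let $\mathbf c_0,\mathbf c_1$ be triples such that*

- (H1) *$r_0,r_1$ are negative near $a$ and positive near $b$;*
- (H2) *$\tau_0$ is in the limit point case at $a$ and $b$;*
- (H3) *$q_0/r_0$ is bounded near $a$ and $b$.*

*Suppose that at both endpoints*
$$\frac{r_1}{r_0}\to1,\qquad \frac{p_1}{p_0}\to1,\qquad \frac{q_1-q_0}{r_0}\to0. \tag{1.1}$$
*Then the maximal operators $K_0,K_1$ are self-adjoint in their Krein spaces, their resolvent sets are nonempty, and $\sigma_{\rm ess}(K_0)=\sigma_{\rm ess}(K_1)\subset\mathbb R$.*

The proof rests on the definite case [2]. Using [3], the same conclusion is obtained in [1, Theorem 4.1] for $L^1$ perturbations of coefficients that are periodic near $\pm\infty$.

In 2026, Teschl, Wang, Xie and Zhou [12, Section 3] weakened the condition on $q_1-q_0$ to $\int_n^{n+1}|q_1-q_0|\to0$. They treat definite problems on $\mathbb R$ with $p_j,r_j\ge\delta>0$ and with $q_j$ bounded below and uniformly locally integrable. For elliptic operators, Ouhabaz and Stollmann [10] and Georgescu and Golénia [6] proved stability under perturbations of the leading coefficients, assuming coercivity conditions. Rapidly oscillating potentials are allowed in [6]. All these results give sufficient conditions.

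Under (H1) and (H2), Behrndt and Philipp [5, Theorem 4.5] proved $\rho(K)\neq\emptyset$ when $L$ is bounded below. Without semiboundedness, the results known to me concern classes of weights with one turning point. See Karabash and Trunk [9], and Karabash [8], where the problem is discussed. (The thesis [11] studies the same operators, but I have not been able to consult its full text. The later paper [1] still derives $\rho(K)\ne\emptyset$ from semiboundedness.)

### 1.3. New results

For an open interval $U\subset(a,b)$, let $\mathcal V(U)$ be the space of absolutely continuous $f$ with compact support in $U$ and $\int p|f'|^2<\infty$. Let $\mathcal D(U)\subset\mathcal V(U)$ consist of those $f$ that lie in the maximal domain of $\tau$. We omit $U$ when $U=(a,b)$.

For an endpoint $e\in\{a,b\}$, let $\Sigma_e=\Sigma_e(\mathbf c)$ be the set of $\lambda\in\mathbb C$ for which there are $f_k\in\mathcal D$ with
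$$\|f_k\|=1,\qquad \operatorname{supp}f_k\to e,\qquad \|(\ell-\lambda)f_k\|\to0 .$$

**Theorem A.** *Let $\mathbf c$ satisfy (S), let $K$ be a realization, and let $\kappa\ge1$. Then all sufficiently large $\lambda$ with $|\lambda|\le\kappa|\operatorname{Im}\lambda|$ belong to $\rho(K)$, and $\|(K-\lambda)^{-1}\|\to0$ as $\lambda\to\infty$ in this region. Moreover,*
$$\sigma_{\rm ess}(K)=\sigma_F(K)=\Sigma_a\cup\Sigma_b\subset\mathbb R .$$

For a positive function $v\in L^1_{\rm loc}(a,b)$ and $f,g\in\mathcal V$, put
$$t_\lambda[f,g]=\int\big(pf'\bar g'+(q-\lambda r)f\bar g\big),\qquad \|f\|_v^2=\int\big(p|f'|^2+v|f|^2\big),$$
$$N_\lambda(f)=\sup\big\{|t_\lambda[f,g]|:\ g\in\mathcal V,\ \|g\|_v\le1\big\}.$$
Our replacement for (H3) is the following elliptic estimate at an endpoint $e$.

**(E$_v$)** There are $C>0$ and a neighbourhood $U$ of $e$ such that
$$\|f\|_v\le C\big(N_0(f)+\|f\|\big)\qquad\text{for all } f\in\mathcal V(U).$$

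We write **(E)** for (E$_w$). It is a local analogue of the coercivity condition in [6]. It holds whenever $q/|r|$ is bounded below near $e$, and it also holds for some operators that are not semibounded (Section 5).

Next we weaken (1.1). A *partition* of $(a,b)$ is a family $I_n=[x_n,x_{n+1}]$, $n\in\mathbb Z$, where $x_n$ is strictly increasing and tends to $a$ and $b$ as $n\to-\infty$ and $n\to+\infty$. Put
$$P_n=\int_{I_n}\frac1{p_0},\qquad V_n=\int_{I_n}v,\qquad [h]_n=\max_{x\in I_n}\Big|\int_{x_n}^xh\Big| .$$
The absolute value is outside the integral, so $[h]_n$ is small for rapidly oscillating $h$.

**Definition.** Let $v\in L^1_{\rm loc}(a,b)$ and $v\ge|r_0|$. The triple $\mathbf c_1$ is *$v$-close* to $\mathbf c_0$ if there is a partition with $\sup_nP_nV_n<\infty$ such that, as $|n|\to\infty$,
$$[q_1-q_0]_n+[r_1-r_0]_n+\big[|r_1|-|r_0|\big]_n=o(V_n),$$
and one of the following holds:

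- (P1) $p_1/p_0\to1$ at $a$ and $b$;
- (P2) $|q_0|\le v$ and $[1/p_1-1/p_0]_n=o(P_n)$.

Every partition can be refined so that $P_nV_n\le1$. Hence (1.1) implies that $\mathbf c_1$ is $|r_0|$-close to $\mathbf c_0$.

**Theorem B.** *Let $\mathbf c_1$ be $v$-close to $\mathbf c_0$. If $\mathbf c_0$ satisfies (E$_v$) at $e$, then $\Sigma_e(\mathbf c_1)=\Sigma_e(\mathbf c_0)$. If it satisfies (E$_v$) at both endpoints, then $\sigma_F(K_0)=\sigma_F(K_1)$ for all realizations. If in addition both triples satisfy (S), then both resolvent sets are nonempty and*
$$\sigma_{\rm ess}(K_0)=\sigma_{\rm ess}(K_1)\subset\mathbb R .$$

**Theorem C.** *Let $\tau_0$ be in the limit point case at $e$, and suppose that (E) fails for $\mathbf c_0$ at $e$. Then there is a triple $\mathbf c_1=(p_1,q_0,r_0)$, with $p_1/p_0\to1$ at $e$ and $p_1=p_0$ near the other endpoint, such that $\tau_1$ is in the limit point case at $e$ and $\Sigma_e(\mathbf c_1)\supset\mathbb R$.*

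Together these give the sharp form of [1, Theorem 2.5].

**Corollary D.** *Let $\mathbf c_0$ satisfy (S) and (H2), and let $\sigma_{\rm ess}(K_0)\ne\mathbb R$. The following are equivalent.*

1. *$\sigma_{\rm ess}(K_1)=\sigma_{\rm ess}(K_0)$ for every realization of every triple $\mathbf c_1$ satisfying (1.1).*
2. *$\mathbf c_0$ satisfies (E) at $a$ and at $b$.*

*If $L_0$ is bounded below, they are also equivalent to:*

3. *For some $\theta<1$, the form $\int(\theta p_0|f'|^2+q_0|f|^2)$ is bounded below in $L^2(|r_0|)$ near each endpoint.*

Thus (H3) is replaced by the exact condition, and (1.1) is replaced by averaged conditions. Hypothesis (H2) is not needed for invariance, and for $\sigma_F$ neither is (H1). Section 5 shows that Theorem B contains the invariance results of [1] and [12] quoted above.

By Lemma 2.1 below, $\tau_1$ in Theorem B is automatically in the limit point case at $e$ when $\Sigma_e(\mathbf c_0)\neq\emptyset$. Under the hypotheses of [1] it always is, by [2, Theorem 3.2]. In general it need not be (Example 5), which is why we allow boundary conditions.

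## 2. The resolvent set

The first lemma is a form of Glazman's decomposition principle.

**Lemma 2.1.** *The set $\Sigma_e$ is closed and symmetric about $\mathbb R$. It is real if $r$ has constant sign near $e$, and empty if $\tau$ is in the limit circle case at $e$. For every realization, $\sigma_F(K)=\Sigma_a\cup\Sigma_b$.*

*Proof.* By definition, $\lambda\notin\Sigma_e$ if and only if there are $\delta>0$ and a neighbourhood $U$ of $e$ with
$$\|(\ell-\lambda)f\|\ge\delta\|f\|,\qquad f\in\mathcal D(U). \tag{2.1}$$
This condition is open in $\lambda$ and invariant under conjugation. If $r$ has constant sign on $U$, then $\ell=\pm\tau$ is symmetric on $\mathcal D(U)$, so (2.1) holds for nonreal $\lambda$.

A sequence $(f_k)$ as in the definition of $\Sigma_e$ tends weakly to zero, and $\|\tau f_k\|$ is bounded. In the limit circle case, the self-adjoint realizations of $\tau$ on a neighbourhood of $e$ have compact resolvent, so no such sequence exists. In all cases, such a sequence shows that $K-\lambda$ is not Fredholm.

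Conversely, let $\lambda\notin\Sigma_a\cup\Sigma_b$. Then (2.1) holds for $U=(a,c)$ and $U=(d,b)$ with suitable $c<d$. By variation of constants it also holds for $U=(c,d)$. Let $S\subset L$ be the orthogonal sum of the closed minimal operators of $\tau$ on these three intervals. Then $JS-\lambda$ is closed and bounded below, so its range is closed.

Since $S$ has finite deficiency indices, $\operatorname{dom}S$ has finite codimension in $\operatorname{dom}K$. Hence $K-\lambda$ has closed range. The spaces $\ker(K-\lambda)$ and $\ker(K^*-\bar\lambda)=J\ker(K-\bar\lambda)$ have dimension at most two. So $K-\lambda$ is Fredholm. ∎

For a compact interval $I\subset(a,b)$ and $\delta>0$ there is $C$ such that
$$\max_I|f|^2\le\delta\int_Ip|f'|^2+C\int_Iw|f|^2 \tag{2.2}$$
for all absolutely continuous $f$. To see this, split $I$ into finitely many intervals $I'$ with $2\int_{I'}1/p\le\delta$ and use
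$$\max_{I'}|f|\le\min_{I'}|f|+\Big(\int_{I'}\frac1p\Big)^{1/2}\Big(\int_{I'}p|f'|^2\Big)^{1/2}.$$

The next proof localizes the identity $\int(p|u'|^2+q|u|^2)=0$ for nonreal eigenfunctions, which underlies eigenvalue bounds such as those in [4].

**Proof of Theorem A.** We claim that there is no sequence $u_k\in\operatorname{dom}K$ with
$$\|u_k\|=1,\qquad |\lambda_k|\le\kappa|\operatorname{Im}\lambda_k|,\qquad|\lambda_k|\to\infty,\qquad \sup_k\|h_k\|<\infty,$$
where $h_k=(K-\lambda_k)u_k$. Suppose there is one. Constants below do not depend on $k$. Integration by parts gives
$$\int\big(pu_k'\bar g'+qu_k\bar g\big)=\lambda_k\int ru_k\bar g+\int rh_k\bar g,\qquad g\in\mathcal V. \tag{2.3}$$

*Step 1: $\int_Ip|u_k'|^2$ is bounded for every compact interval $I$.*

The function $\sqrt{w/p}$ is positive and locally integrable. Let $\xi$ be a primitive of it. Choose $\chi\in C^1_c(\xi((a,b)))$ with $0\le\chi\le1$ and $\chi=1$ on $\xi(I)$, and put $\eta=\chi\circ\xi$. Then $\eta\in\mathcal V$, $\eta=1$ on $I$, and $p\eta'^2\le Cw$.

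Let $X_k^2=\int\eta^2p|u_k'|^2$. Taking $g=\eta^2u_k$ in (2.3) yields
$$X_k^2+\int q\eta^2|u_k|^2-\lambda_k\int r\eta^2|u_k|^2=Z_k,$$
where
$$Z_k=\int r\eta^2h_k\bar u_k-2\int p\eta\eta'u_k'\bar u_k,\qquad |Z_k|\le C(1+X_k).$$
Taking imaginary parts shows that $\big|\lambda_k\int r\eta^2|u_k|^2\big|\le\kappa|Z_k|$.

We also have $\int p|(\eta u_k)'|^2\le2X_k^2+C$. Applying (2.2) to $\eta u_k$ with small $\delta$ therefore gives $\int|q|\eta^2|u_k|^2\le\frac12X_k^2+C$. Altogether $\frac12X_k^2\le C(1+X_k)$, so $X_k$ is bounded.

*Step 2: a subsequence tends to zero locally uniformly.*

By Step 1, (2.2) and the Cauchy–Schwarz inequality, $(u_k)$ is bounded and equicontinuous on compact intervals. Pass to a subsequence that converges locally uniformly to some $u$. Dividing (2.3) by $\lambda_k$ and letting $k\to\infty$ gives $\int ru\bar g=0$ for all $g\in\mathcal V$. The indicator function of any compact interval is a bounded pointwise limit of functions $\eta$ as above, with supports in a fixed compact set. Hence $ru=0$ a.e., and $u=0$.

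*Step 3: no mass escapes to the endpoints.*

Let $r$ have constant sign on $(\beta,b)$, and fix $\beta'\in(\beta,b)$. Because the boundary conditions are separated, $\operatorname{Im}(pu_k'\bar u_k)(x)\to0$ as $x\to b$. Green's formula gives
$$\operatorname{Im}(pu_k'\bar u_k)(x)=\operatorname{Im}\lambda_k\int_x^br|u_k|^2+\operatorname{Im}\int_x^brh_k\bar u_k .$$
For $x\in[\beta,\beta']$ it follows that
$$|\operatorname{Im}\lambda_k|\int_{\beta'}^bw|u_k|^2\le|pu_k'u_k|(x)+\|h_k\| .$$
Multiply by $1/p(x)$ and integrate over $[\beta,\beta']$. The right side stays bounded by Steps 1 and 2. Thus $\int_{\beta'}^bw|u_k|^2\to0$. The same argument applies at $a$. With Step 2 we obtain $\|u_k\|\to0$. This contradiction proves the claim.

*Conclusion.* The claim says that $\inf_{\|u\|=1}\|(K-\lambda)u\|\to\infty$ as $\lambda\to\infty$ with $|\lambda|\le\kappa|\operatorname{Im}\lambda|$. The same then holds for $(K-\lambda)^*=J(K-\bar\lambda)J$. This proves the assertions about the resolvent.

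By Lemma 2.1, $\sigma_F(K)=\Sigma_a\cup\Sigma_b\subset\mathbb R$. Each component of $\mathbb C\setminus\sigma_F(K)$ contains an open half-plane and therefore meets $\rho(K)$. In such a component, the spectrum consists of isolated eigenvalues with finite rank Riesz projections [7, Theorem XVII.2.1]. Conversely, $K-\lambda$ is Fredholm at every such eigenvalue. Hence $\sigma_{\rm ess}(K)=\sigma_F(K)$. ∎

## 3. Sufficiency

We first describe $\Sigma_e$ in terms of forms. Call $(f_k)\subset\mathcal V$ an *$e$-sequence* if $\operatorname{supp}f_k\to e$ and $\|f_k\|_v$ is bounded above and bounded away from zero. Directly from the definition,
$$(\mathrm E_v)\text{ fails at }e\iff N_0(f_k)+\|f_k\|\to0\text{ for some $e$-sequence.} \tag{3.1}$$

**Lemma 3.1.** *Suppose that $\|f\|\le C_0\|f\|_v$ on $\mathcal V$ and that (E$_v$) holds at $e$. Then $\lambda\in\Sigma_e$ if and only if $N_\lambda(f_k)\to0$ for some $e$-sequence.*

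*Proof.* The first assumption gives
$$|N_\lambda(f)-N_0(f)|\le C_0|\lambda|\,\|f\|\quad(f\in\mathcal V),\qquad N_\lambda(f)\le C_0\|(\ell-\lambda)f\|\quad(f\in\mathcal D). \tag{3.2}$$
If $\lambda\in\Sigma_e$ and $(f_k)$ is as in the definition of $\Sigma_e$, then $\|f_k\|_v\ge1/C_0$. So $f_k/\|f_k\|_v$ is the required $e$-sequence.

Conversely, let $(f_k)$ be an $e$-sequence with $N_\lambda(f_k)\to0$, and suppose that $\lambda\notin\Sigma_e$. Then $\bar\lambda\notin\Sigma_e$. Choose a neighbourhood $U$ of $e$ on which (E$_v$) holds and (2.1) holds for $\bar\lambda$.

If $h\in L^2(U;w)$ is orthogonal to $(\ell-\bar\lambda)\mathcal D(U)$, then $y=Jh$ lies in the maximal domain on $U$ and solves $\ell y=\lambda y$. So the orthogonal complement of $(\ell-\bar\lambda)\mathcal D(U)$ has dimension at most two. The sequence $Jf_k$ is bounded and tends weakly to zero, so its projection onto this complement tends to zero in norm. Hence there are $g_k\in\mathcal D(U)$ with
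$$\|(\ell-\bar\lambda)g_k-Jf_k\|\to0 .$$

By (2.1), $\|g_k\|$ is bounded, and therefore so is $\|\ell g_k\|$. By (3.2) and (E$_v$), $\|g_k\|_v$ is bounded. Consequently
$$\|f_k\|^2+o(1)=\big(Jf_k,(\ell-\bar\lambda)g_k\big)=t_\lambda[f_k,g_k]\to0 .$$
Thus $\|f_k\|\to0$, and then $N_0(f_k)\to0$ by (3.2). By (3.1) this contradicts (E$_v$). ∎

**Proof of Theorem B.** Indices $0$ and $1$ on spaces, norms and forms refer to the two triples. The same $v$ is used for both. Let $M=\sup_n P_nV_n$. Constants $C$ depend only on $M$.

Let $\varepsilon_n$ be the maximum of the three numbers $[h]_n/V_n$, for $h=q_1-q_0,\ r_1-r_0,\ |r_1|-|r_0|$, and of
$$\operatorname*{ess\,sup}_{I_n}|p_1/p_0-1|\ \text{ in case (P1)},\qquad [1/p_1-1/p_0]_n/P_n\ \text{ in case (P2)}.$$
Then $\varepsilon_n\to0$. Replacing $\mathbf c_1$ by $\mathbf c_0$ on finitely many $I_n$ does not change $\Sigma_e(\mathbf c_1)$. We may therefore assume that $\sup_n\varepsilon_n$ is as small as we wish, and in particular at most $1/2$.

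*Step 1: estimates on one interval.* Put
$$E_n(f)^2=\int_{I_n}\big(p_0|f'|^2+v|f|^2\big),\qquad |f|_n=\max_{I_n}|f|+\int_{I_n}|f'| .$$
We have $\int_{I_n}|f'|\le P_n^{1/2}E_n(f)$ and $\min_{I_n}|f|\le V_n^{-1/2}E_n(f)$. Since $P_n\le M/V_n$, this gives
$$|f|_n\le CV_n^{-1/2}E_n(f). \tag{3.3}$$
Integration by parts gives, for absolutely continuous $f$ and $g$,
$$\Big|\int_{I_n}hf\bar g\Big|\le[h]_n\,|f|_n\,|g|_n . \tag{3.4}$$

*Step 2: identifying the form domains.* We construct a linear bijection $\Phi:\mathcal V_0\to\mathcal V_1$, acting separately on each $I_n$, such that
$$\Big|\int_{I_n}p_1(\Phi f)'\overline{(\Phi g)'}-\int_{I_n}p_0f'\bar g'\Big|\le C\sqrt{\varepsilon_n}\,E_n(f)E_n(g), \tag{3.5}$$
$$\Big|\int_{I_n}h_1\,\Phi f\,\overline{\Phi g}-\int_{I_n}h_0f\bar g\Big|\le C\sqrt{\varepsilon_n}\,E_n(f)E_n(g) \tag{3.6}$$
for each of the pairs $(h_0,h_1)=(q_0,q_1),\ (r_0,r_1),\ (|r_0|,|r_1|),\ (v,v)$.

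In case (P1), let $\Phi$ be the identity. Then (3.5) is clear, and (3.6) follows from (3.3) and (3.4).

In case (P2) we use the change of variable familiar from one-dimensional homogenization. On $I_n$ put
$$S_j(x)=\int_{x_n}^x\frac1{p_j},\qquad P_{j,n}=S_j(x_{n+1}),\qquad \xi_j=S_j/P_{j,n},$$
so that $P_{0,n}=P_n$. The map $\xi_j:I_n\to[0,1]$ is absolutely continuous with $\xi_j'>0$ a.e., so its inverse is also absolutely continuous. Hence $F\mapsto F\circ\xi_j$ maps $H^1(0,1)$ bijectively onto the absolutely continuous functions $f$ on $I_n$ with $\int_{I_n} p_j|f'|^2<\infty$, and
$$\int_{I_n}p_j(F\circ\xi_j)'\,\overline{(G\circ\xi_j)'}=\frac1{P_{j,n}}\int_0^1F'\bar G' . \tag{3.7}$$

Define $\Phi(F\circ\xi_0)=F\circ\xi_1$ on $I_n$. This preserves the values at the points $x_n$, so it defines a bijection $\mathcal V_0\to\mathcal V_1$. It also satisfies $|\Phi f|_n=|f|_n$. Since $|P_{1,n}/P_n-1|\le\varepsilon_n$, (3.7) gives (3.5).

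Next,
$$\xi_1-\xi_0=\frac{S_1-S_0}{P_n}+\xi_1\,\frac{P_n-P_{1,n}}{P_n},$$
so $|\xi_1-\xi_0|\le2\varepsilon_n$. For $f=F\circ\xi_0$ we obtain
$$\max_{I_n}|\Phi f-f|^2\le2\varepsilon_n\int_0^1|F'|^2\le 2M\varepsilon_nV_n^{-1}E_n(f)^2 . \tag{3.8}$$

The difference in (3.6) equals
$$\int_{I_n}(h_1-h_0)\,\Phi f\,\overline{\Phi g}+\int_{I_n}h_0\big(\Phi f\,\overline{\Phi g}-f\bar g\big).$$
The first term is estimated by (3.3) and (3.4). The second is estimated by (3.3) and (3.8), because $\int_{I_n}|h_0|\le V_n$ in case (P2). This proves (3.6).

*Step 3: conclusion.* With a sufficiently large $C$, put
$$\delta(f)=C\sup\{\sqrt{\varepsilon_n}: f\not\equiv0\text{ on }I_n\}.$$
Summing (3.5) and (3.6) over $n$ and using the Cauchy–Schwarz inequality gives
$$\big|t^1_\lambda[\Phi f,\Phi g]-t^0_\lambda[f,g]\big|\le(1+|\lambda|)\,\delta(f)\,\|f\|_{v,0}\|g\|_{v,0}, \tag{3.9}$$
$$\big|\|\Phi f\|_{v,1}^2-\|f\|_{v,0}^2\big|+\big|\|\Phi f\|_1^2-\|f\|_0^2\big|\le\delta(f)\,\|f\|_{v,0}^2 . \tag{3.10}$$

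We may assume that $\delta(f)\le1/2$ for all $f$. Then $\Phi$ is an isomorphism for the norms $\|\cdot\|_{v,0}$ and $\|\cdot\|_{v,1}$. Also $\|f\|_0\le\|f\|_{v,0}$ and $\|\Phi f\|_1^2\le3\|\Phi f\|_{v,1}^2$. So both triples satisfy the first assumption of Lemma 3.1.

A sequence $(f_k)$ is an $e$-sequence for $\mathbf c_0$ exactly when $(\Phi f_k)$ is one for $\mathbf c_1$, and in that case $\delta(f_k)\to0$. By (3.9) and (3.10), for every $\lambda$,
$$N^0_\lambda(f_k)\to0\iff N^1_\lambda(\Phi f_k)\to0,\qquad\quad \|f_k\|_0\to0\iff\|\Phi f_k\|_1\to0 .$$
By (3.1), $\mathbf c_1$ inherits (E$_v$) at $e$. Lemma 3.1 now gives $\Sigma_e(\mathbf c_0)=\Sigma_e(\mathbf c_1)$. The remaining assertions follow from Lemma 2.1 and Theorem A. ∎

## 4. Necessity

In this section $v=w$, and we drop the index $0$. By reflection we may take $e=b$.

For $[c,d]\subset(a,b)$, let $X[c,d]$ be the Hilbert space of all $f\in\mathcal V$ supported in $[c,d]$, with norm $\|\cdot\|_w$ and inner product $\langle\cdot,\cdot\rangle_w$. It embeds compactly in $C[c,d]$. Hence, for real $h\in L^1_{\rm loc}$, the form $\int(pf'\bar g'+hf\bar g)$ is represented on $X[c,d]$ by a self-adjoint operator $A$ with $A-I$ compact.

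For $\lambda\in\mathbb R$ and $|s|<1$ consider
$$-\big((1-s)pu'\big)'+qu=(\lambda r+sw)u . \tag{4.1}$$
The *Cauchy data* of $u$ are $(u,(1-s)pu')$. The next lemma says that if (E) fails, arbitrarily small values of $s$ can steer a solution into any direction.

**Lemma 4.1.** *Suppose that (E) fails at $b$. Let $\lambda\in\mathbb R$, $0<\varepsilon<1$ and $c\in(a,b)$. There is $d\in(c,b)$ with the following property. For all nonzero $\zeta_0,\zeta\in\mathbb R^2$ there is $s\in[-\varepsilon,\varepsilon]$ such that the solution of (4.1) with Cauchy data $\zeta_0$ at $c$ has Cauchy data in $\mathbb R\zeta$ at $d$.*

*Proof.* By (3.1) and (3.2), there are $f_1,f_2,f_3\in\mathcal V((c,b))$ with disjoint supports, $\|f_i\|_w=1$ and $N_\lambda(f_i)<\varepsilon/2$. Choose $d$ to the right of their supports, and let $A$ represent $t_\lambda$ on $X[c,d]$.

For nonzero $f$ in the span of the $f_i$ we have $\|Af\|_w\le N_\lambda(f)<\varepsilon\|f\|_w$. Therefore $A$ has at least three eigenvalues in $(-\varepsilon,\varepsilon)$, counted with multiplicity. The equation $Au=su$ means that $u$ solves (4.1) on $[c,d]$ with $u(c)=u(d)=0$. So these eigenvalues are simple, and we can choose three of them, $s_1<s_2<s_3$.

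Write the Cauchy data of a real solution as $\varrho(\sin\vartheta,\cos\vartheta)$. The Prüfer angle satisfies
$$\vartheta'=\frac{\cos^2\vartheta}{(1-s)p}+(\lambda r+sw-q)\sin^2\vartheta .$$
Let $\Theta(s,\gamma)$ be its value at $d$ when $\vartheta(c)=\gamma$. The right side of the equation is strictly increasing in $s$. So $\Theta$ is continuous and strictly increasing in both variables. Also $\Theta(s,\gamma+\pi)=\Theta(s,\gamma)+\pi$.

Since $\Theta(s_i,0)\in\pi\mathbb Z$, we obtain for every $\gamma\in[0,\pi)$
$$\Theta(s_3,\gamma)\ge\Theta(s_3,0)\ge\Theta(s_1,0)+2\pi>\Theta(s_1,\gamma)+\pi .$$
Hence $\Theta(\cdot,\gamma)$ takes every value modulo $\pi$ on $[s_1,s_3]$. ∎

**Lemma 4.2.** *Suppose that $\tau$ is in the limit point case at $b$ and that (E) fails at $b$. Let $\lambda\in\mathbb R$, $0<\varepsilon<1$ and $c_0\in(a,b)$. There are $d'\in(c_0,b)$, a coefficient $\tilde p$ with $|\tilde p/p-1|\le\varepsilon$ and $\tilde p=p$ outside $[c_0,d']$, and a nonzero function $F$ in the maximal domain of $(\tilde p,q,r)$, supported in $[c_0,d']$, such that*
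$$\|(\tilde\ell-\lambda)F\|\le2\varepsilon\|F\| .$$

*Proof.* The expression $\tau-\lambda J$ is a bounded symmetric perturbation of $\tau$, so it is also in the limit point case at $b$. By Weyl's alternative, $\ell y=\lambda y$ has a real solution $y$ that is not in $L^2(w)$ near $b$. Write $Y=(y,py')$.

For any solution $y_*$ of $\ell y_*=\lambda y_*$, Lagrange's identity reads
$$(f\,py_*'-pf'\,y_*)'=r\,y_*\,(\ell-\lambda)f . \tag{4.2}$$
We build $F$ on four consecutive intervals.

*First interval.* Fix $c_1\in(c_0,b)$. Choose $f$ in the maximal domain on $[c_0,c_1]$ with Cauchy data $0$ at $c_0$ and $Y(c_1)$ at $c_1$. This is possible by (4.2), because for a fundamental system $y_1,y_2$ the two functionals $g\mapsto\int_{c_0}^{c_1}ry_ig$ are linearly independent. Let $B=\|(\ell-\lambda)f\|_{(c_0,c_1)}$.

*Second interval.* Choose $c\in(c_1,b)$ with $\|y\|_{(c_1,c)}\ge(B+1)/\varepsilon$.

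*Third interval.* Take $d$ from Lemma 4.1. Let $u_s$ solve (4.1) on $[c,d]$ with Cauchy data $Y(c)$ at $c$. By continuous dependence on $s$, there is $R$ such that the Cauchy data of $u_s$ at $d$ have length at most $R$ for all $|s|\le\varepsilon$.

*Fourth interval.* Choose $d'\in(d,b)$ with $\|y\|_{(d,d')}\ge R\,|Y(d)|$. Let $z$ solve
$$(\ell-\lambda)z=-Jy/\|y\|^2_{(d,d')}\quad\text{on }[d,d'],$$
with zero Cauchy data at $d'$. By (4.2), $(z\,py'-pz'\,y)(d)=1$. So the Cauchy data $\zeta$ of $z$ at $d$ satisfy $|\zeta|\ge1/|Y(d)|$.

By Lemma 4.1, choose $s\in[-\varepsilon,\varepsilon]$ such that $u_s$ has Cauchy data $\mu\zeta$ at $d$ for some $\mu\in\mathbb R$. Then $|\mu|\le R|Y(d)|$, and so $\|(\ell-\lambda)\mu z\|_{(d,d')}\le1$.

Put $\tilde p=(1-s)p$ on $[c,d]$ and $\tilde p=p$ elsewhere. Let $F$ equal $f$, $y$, $u_s$, $\mu z$ on the four intervals, and zero outside them. Both $F$ and $\tilde pF'$ are continuous at all junctions. On $[c,d]$ we have $(\tilde\ell-\lambda)F=sJF$. Therefore
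$$\|(\tilde\ell-\lambda)F\|\le B+\varepsilon\|F\|+1\le2\varepsilon\|F\| .\qquad∎$$

**Proof of Theorem C.** Let $(\lambda_k)$ be a sequence of rationals in which every rational occurs infinitely often, and let $\varepsilon_k=2^{-k}$. Apply Lemma 4.2 successively with $(\lambda_k,\varepsilon_k)$, on disjoint intervals tending to $b$. Let $p_1$ be the resulting coefficient on each of these intervals, and put $p_1=p$ elsewhere.

Then $p_1/p\to1$ at $b$. The normalized functions $F$ show that $\mathbb Q\subset\Sigma_b(\mathbf c_1)$. By Lemma 2.1, $\mathbb R\subset\Sigma_b(\mathbf c_1)$ and $\tau_1$ is in the limit point case at $b$. ∎

## 5. Explicit criteria and examples

Write $q^\pm=\max(\pm q,0)$. An inequality holds *near $e$* if it holds on $\mathcal V(U)$ for some neighbourhood $U$ of $e$.

**Proposition 5.1.**

(a) *Suppose that for some $\theta\in[0,1)$ and $C$,*
$$\int q^-|f|^2\le\theta\int\big(p|f'|^2+q^+|f|^2\big)+C\|f\|^2\quad\text{near }e .$$
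*Then (E$_v$) holds at $e$ whenever $w\le v\le w+|q|$. This applies in particular if $q/w$ is bounded below near $e$.*

(b) *Suppose that $t_0$ is bounded below near $e$. Then (E) holds at $e$ if and only if, for some $\theta<1$ and $C$,*
$$\int\big(\theta p|f'|^2+q|f|^2\big)\ge-C\|f\|^2\quad\text{near }e. \tag{5.1}$$

*Proof.* The hypothesis of (a) gives an inequality
$$\|f\|_v^2\le C'\big(t_0[f,f]+C'\|f\|^2\big)\quad\text{near }e.$$
So does (5.1), with $v=w$. Since $t_0[f,f]\le N_0(f)\|f\|_v$ and $\|f\|\le\|f\|_v$, this inequality implies (E$_v$).

It remains to prove necessity in (b). Choose $\gamma\ge0$ such that $\mathfrak s=t_0+\gamma(\cdot,\cdot)$ satisfies $\mathfrak s[f,f]\ge\|f\|^2$ near $e$. Suppose that (5.1) fails for all $\theta<1$ and $C$. Let $0<\varepsilon<1$, and let $U$ be any sufficiently small neighbourhood of $e$.

Taking $\theta=1-\varepsilon$ and $C=\gamma$, we find three functions with disjoint supports in some $[c,d]\subset U$, each satisfying $\mathfrak s[f,f]<\varepsilon\|f\|_w^2$. Let $A\ge0$ represent $\mathfrak s$ on $X[c,d]$. Its spectral subspace $\mathcal Y$ for $[0,\varepsilon]$ then has dimension at least three.

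For $f\in\mathcal Y$, the functional $g\mapsto\mathfrak s[f,g]-\langle Af,g\rangle_w$ on $\mathcal V$ vanishes whenever $g(c)=g(d)=0$. It is thus determined by two numbers that depend linearly on $f$. So it vanishes identically for some $f\in\mathcal Y$ with $\|f\|_w=1$. For this $f$,
$$\|f\|^2\le\mathfrak s[f,f]\le\varepsilon,\qquad N_0(f)\le\|Af\|_w+\gamma\|f\|\le\varepsilon+\gamma\sqrt\varepsilon .$$
As $\varepsilon$ and $U$ were arbitrary, (E) fails. ∎

**Proof of Corollary D.** Condition (1.1) passes (S) on to $\mathbf c_1$ and implies $|r_0|$-closeness. So $2\Rightarrow1$ follows from Theorem B. If statement 2 fails, Theorems C and A give a triple satisfying (1.1) with $\sigma_{\rm ess}(K_1)=\mathbb R\neq\sigma_{\rm ess}(K_0)$. The equivalence of 2 and 3 is Proposition 5.1(b). ∎

**Comparison with earlier theorems.** By Proposition 5.1(a), (H3) implies (E). So Theorem B contains the spectral assertions of [1, Theorem 2.5].

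For the theorem of [12], take $v=r_0$ and a partition with $V_n=\delta$. Then $|I_n|\le1$, $P_n\le1/\delta$ and $[q_1-q_0]_n\to0$, and $q_0/r_0$ is bounded below. So Theorem B applies.

The integrability assumption in [1, Theorem 4.1] can be weakened as follows.

**Corollary 5.2.** *Let $\mathbf c_0$ be a triple on $\mathbb R$ that is periodic near $-\infty$ and periodic near $+\infty$. Suppose that*
$$\lim_{|x|\to\infty}\ \max_{0\le t\le1}\Big|\int_x^{x+t}h\Big|=0\qquad\text{for } h=\frac1{p_1}-\frac1{p_0},\ \ q_1-q_0,\ \ r_1-r_0,\ \ |r_1|-|r_0| .$$
*Then $\sigma_F(K_0)=\sigma_F(K_1)$. If both triples satisfy (S), the resolvent sets are nonempty and $\sigma_{\rm ess}(K_0)=\sigma_{\rm ess}(K_1)$.*

*Proof.* Take $v=|r_0|+|q_0|$ and a partition that consists of period intervals near $\pm\infty$. Then $\mathbf c_1$ is $v$-close to $\mathbf c_0$, with (P2). Summing (2.2) over period intervals verifies the hypothesis of Proposition 5.1(a). Now apply Theorem B. ∎

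**Example 1: no coefficient need converge.** On $\mathbb R$ let
$$1/p_1=1+\tfrac12\sin(x^2),\qquad q_1=1+x\sin(x^3),\qquad r_1=\big(1+\tfrac12\cos(x^2)\big)\operatorname{sgn}x .$$
Corollary 5.2 with $\mathbf c_0=(1,1,\operatorname{sgn}x)$ gives $\sigma_{\rm ess}(K_1)=(-\infty,-1]\cup[1,\infty)$. All three conditions in (1.1) fail for this pair.

**Example 2: semiboundedness cannot replace (H3).** On $\mathbb R$ let
$$(p,q,r)=(1,1,-1)\ \text{ for }x<1,\qquad (p,q,r)=(\mathrm e^{2x},-\mathrm e^{2x},\mathrm e^{2x}/x)\ \text{ for }x>1.$$
For $f=\mathrm e^{-x}y$ on $(1,\infty)$ we have $w\tau f=-\mathrm e^xy''$. If $f$ has compact support there, then $t_0[f,f]=\int|y'|^2$ and $\|f\|^2=\int|y|^2/x$. The solution $\mathrm e^{-x}$ is not in $L^2(w)$ near $+\infty$. So (H1) and (H2) hold, $L$ is bounded below, and $\sigma_{\rm ess}(K)\cap(-1,0)=\emptyset$.

For $g\in\mathcal V$ and $z=\mathrm e^xg$ we have $\|g\|_w^2\ge\int_1^\infty|z'-z|^2\ge\int_1^\infty|z|^2$. Hence, for $y\in C_c^\infty(1,\infty)$,
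$$\|f\|_w\ge\|y\|_{L^2},\qquad N_0(f)\le\|y''\|_{L^2}.$$
The functions $y_k=k^{-1/2}\psi(x/k)$, with $0\neq\psi\in C_c^\infty(1,2)$, show that (E) fails at $+\infty$. By Theorem C, a change of $p$ alone, with $p_1/p\to1$, fills the gap $(-1,0)$.

**Example 3: (E) does not imply semiboundedness.** On $\mathbb R$ let $p=w=1$ and $q=-\sum_{n\ge1}n^5\,\mathbf 1_{[n,n+n^{-4}]}$. Translates of a fixed bump function show that $t_0$ is not bounded below near $+\infty$.

Let $f\in\mathcal V((m,\infty))$, where $m\ge8$ is an integer. Estimating $f\bar g(x)-f\bar g(n)$ on $[n,n+n^{-4}]$ by the Cauchy–Schwarz inequality gives
$$t_0[f,g]=\int f'\bar g'-\sum_{n\ge m} nf(n)\overline{g(n)}+O(m^{-1})\|f\|_w\|g\|_w .$$
Let $f_1$ be the piecewise linear interpolant of $f$ at the integers, and put $f_2=f-f_1$ and $g=f_2-f_1$. Then
$$\|g\|_w\le C\|f\|_w,\qquad \int f_1'\bar f_2'=0,\qquad \|f_1'\|^2\le4\sum|f(n)|^2.$$
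The main term above equals $\|f_2'\|^2-\|f_1'\|^2+\sum n|f(n)|^2$, which is at least $\|f'\|^2$. For large $m$ this gives (E) at $+\infty$.

**Example 4: (S) cannot be dropped from Theorem A.** On $\mathbb R$ let $p=1$, $q=0$ and $r=\operatorname{sgn}\sin(x^2)$. Then (E) holds, and $[r]_n\to0$ for the partition into unit intervals. By (3.3) and (3.4), the functions $f_k=k^{-1/2}\psi(x/k)$ satisfy $N_\lambda(f_k)\to0$ for every $\lambda\in\mathbb C$. Lemmas 3.1 and 2.1 give $\sigma(K)=\mathbb C$.

**Example 5: the limit point property can be lost.** Near $a=0$ let $p_0=w=1$ and $q=3/(4x^2)$. This is the limit point case, and (E) holds. Near $0$ put
$$u=x^{-1/2}/|\log x|,\qquad p_1=-\frac1{u'}\int_x^{1/2}qu.$$
Then $(p_1u')'=qu$, and $p_1\to1$ by l'Hôpital's rule. The two solutions $u$ and $u\int_0^x(p_1u^2)^{-1}$ are square integrable near $0$. So the perturbed expression is in the limit circle case.

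## References

1. J. Behrndt, P. Schmitz, G. Teschl, C. Trunk, *Perturbation and spectral theory for singular indefinite Sturm–Liouville operators*, arXiv:2308.00464.
2. J. Behrndt, P. Schmitz, G. Teschl, C. Trunk, *Relative oscillation theory and essential spectra of Sturm–Liouville operators*, J. Math. Anal. Appl. 518 (2023), 126673.
3. J. Behrndt, P. Schmitz, G. Teschl, C. Trunk, *Perturbations of periodic Sturm–Liouville operators*, arXiv:2105.13186.
4. J. Behrndt, S. Chen, F. Philipp, J. Qi, *Estimates on the non-real eigenvalues of regular indefinite Sturm–Liouville problems*, arXiv:1306.0323.
5. J. Behrndt, F. Philipp, *Spectral analysis of singular ordinary differential operators with indefinite weights*, J. Differential Equations 248 (2010), 2015–2037.
6. V. Georgescu, S. Golénia, *Compact perturbations and stability of the essential spectrum of singular differential operators*, J. Operator Theory 59 (2008), 115–155.
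7. I. Gohberg, S. Goldberg, M. A. Kaashoek, *Classes of Linear Operators, Vol. I*, Birkhäuser, 1990.
8. I. M. Karabash, *A functional model, eigenvalues, and finite singular critical points for indefinite Sturm–Liouville operators*, arXiv:0902.4900.
9. I. Karabash, C. Trunk, *Spectral properties of singular Sturm–Liouville operators with indefinite weight sgn x*, arXiv:0707.0865.
10. E. M. Ouhabaz, P. Stollmann, *Stability of the essential spectrum of second-order complex elliptic operators*, J. Reine Angew. Math. 500 (1998), 113–126.
11. P. Schmitz, *The Spectra of Indefinite Singular Sturm–Liouville Operators*, Dissertation, TU Ilmenau, 2021.
12. G. Teschl, Y. Wang, B. Xie, Z. Zhou, *On generalized strong and norm resolvent convergence*, arXiv:2601.10476.
13. J. Weidmann, *Spectral Theory of Ordinary Differential Operators*, Lecture Notes in Math. 1258, Springer, 1987.
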